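\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\eps}{\epsilon}
\newcommand{\tO}{\tilde O}
\newcommand{\cK}{\mathcal K}
\newcommand{\by}{\mathbf y}
\newcommand{\rad}{\mathrm{rad}}
\newcommand{\bud}{\mathrm{bud}}
\newcommand{\hgt}{\mathrm{ht}}

\title{Faster Hopsets, and the Tradeoff between\\ Construction Time and Hopbound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A $(\beta,\eps)$-hopset augments a weighted undirected graph so that paths of at most $\beta$ edges approximate all distances within a factor $1+\eps$. Elkin and Neiman built hopsets of size $\tO(n^{1+1/\kappa})$ in time $\tO(|E|\cdot n^\rho)$, with hopbound roughly $(1/\eps)^{\log(\kappa\rho)+1/\rho}$. Without a time limit the right exponent is $\lfloor\log\kappa\rfloor$, so the term $1/\rho$ is the price of speed.

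We reduce this term to $(1-\mu)/\rho+O(\log(1/\rho))$ on graphs with $n^{1+\mu}$ edges. Our algorithm is deterministic, and its hopset has $O(n^{1+1/\kappa})$ edges. On dense graphs the dependence of the exponent on $1/\rho$ drops from linear to logarithmic.

We also prove conditional lower bounds. On sparse graphs our exponent is \emph{exactly} optimal, unless satisfiability of polynomial-size formulas in $\nu$ variables can be decided in time $2^{(1-\delta)\nu}$. On denser graphs the coefficient $1-\mu$ is optimal for combinatorial algorithms, unless Boolean matrix multiplication has a truly subcubic combinatorial algorithm.
\end{abstract}

\section{Introduction}

\subsection{Setting and Main Results}

Let $G=(V,E,\omega)$ be an undirected graph with $n$ vertices and positive weights. Let $H$ be a set of weighted edges on $V$ with $\omega_H(u,v)\ge d_G(u,v)$. Write $d^{(\beta)}_{G\cup H}(u,v)$ for the least length of a $u$-$v$ path in $G\cup H$ with at most $\beta$ edges. The set $H$ is a \emph{$(\beta,\eps)$-hopset} \cite{C00} if $d^{(\beta)}_{G\cup H}(u,v)\le(1+\eps)d_G(u,v)$ for all $u,v$, and $\beta$ is its \emph{hopbound}.

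The main theorem of Elkin and Neiman \cite{EN16} gives, for $1/\kappa\le\rho<1/2$, a hopset of expected size $O(n^{1+1/\kappa}\log n)$ in expected time $\tO(|E|\cdot n^\rho)$. Its hopbound is $O(\ell_{EN}/\eps)^{\ell_{EN}}$, where
\[
\ell_{EN}=\log(\kappa\rho)+1/\rho+O(1).
\]
The tradeoff between \emph{size} and hopbound has since been determined for every fixed integer $\kappa$. The emulators of Thorup and Zwick \cite{TZ06} are hopsets \cite{HP19,EN19}, and give size $O(n^{1+1/\kappa})$ with hopbound $O_\kappa(\eps^{-\lfloor\log\kappa\rfloor})$ \cite{HP19}. Abboud, Bodwin and Pettie \cite{ABP18} proved that this exponent is optimal.

Less is known about \emph{time}. Later fast constructions, such as \cite{EN19,EM21}, keep the term $1/\rho$, and we know of no matching lower bound. When $\rho=1/\kappa$, this term raises the exponent from about $\log\kappa$ to about $\kappa$.

Our bounds are expressed through one recurrence. For graphs with at most $n^{1+\mu}$ edges, define
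\begin{equation}\label{eq:rec}
x_0=0,\qquad
x_{i+1}=\min\Big\{2x_i+\frac1\kappa,\ \max\Big\{x_i+\rho,\ \frac{x_i+\mu+\rho}{2}\Big\}\Big\},
\end{equation}
and let $\ell=\ell(\kappa,\rho,\mu)$ be the largest index with $x_\ell<1$. We construct, deterministically and in time $\tO(n^{1+\mu+\rho})$, a hopset with $O(n^{1+1/\kappa})$ edges whose hopbound is $O(\ell/\eps)^\ell$ for all $\eps$ at once (Theorem~\ref{thm:upper}). The exponent $\ell$ never exceeds $\ell_{EN}$, and
\begin{equation}\label{eq:ell}
\ell\ \le\ \frac{1-\mu}{\rho}+\log\frac{\kappa}{\rho}+3 .
\end{equation}
For example, let $\kappa=1/\rho=100$, where $\ell_{EN}\ge100$. Our exponent is $99$ on graphs with $n$ edges, $59$ on graphs with $n^{3/2}$ edges, and $11$ on graphs with $\Theta(n^2)$ edges. We also obtain linear-size hopsets with hopbound $O(\eps^{-1}\log\log n)^{2\log\log n+3}$ in time $\tO(n^2)$. Table~\ref{tab} lists the bounds.

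\begin{table}[ht]
\centering\small
\begin{tabular}{|l|l|l|l|}
\hline
Reference & Size & Exponent of $1/\eps$ in $\beta$ & Remarks\\
\hline
\cite{C00} & $\tO(n^{1+1/\kappa})$ & $O((\log\kappa)/\rho)$ & $\beta$ grows with $n$\\
\cite{EN16} & $O(n^{1+1/\kappa}\log n)$ & $\log(\kappa\rho)+1/\rho+O(1)$ & randomized\\
\hline
Theorem~\ref{thm:upper} & $O(n^{1+1/\kappa})$ & $\ell\le(1-\mu)/\rho+\log(\kappa/\rho)+3$ & deterministic\\
\hline
Theorem~\ref{thm:sparse} & $n^{1+1/\kappa+o(1)}$ & at least $\ell$, for $\mu=0$ & from Formula-SAT\\
Theorem~\ref{thm:dense} & any & at least $(1-\mu)/\rho-1$, for $\mu\ge2\rho$ & from combinatorial BMM\\
\hline
\end{tabular}
\caption{Hopsets built in time $\tO(|E|\cdot n^\rho)$, where $|E|=n^{1+\mu}$.}\label{tab}
\end{table}

\subsection{Optimality}

For sparse graphs and $1/\kappa\le\rho\le1/3$, we show that an algorithm with any exponent below $\ell(\kappa,\rho,0)$ decides satisfiability of polynomial-size formulas in time $2^{(1-\delta)\nu}$ (Theorem~\ref{thm:sparse}). In the example above, hopsets with exponent $6$ exist, but an algorithm that runs in time $n^{1.01}$ cannot go below $99$ unless such a SAT algorithm exists.

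Hardness of Formula-SAT was proposed as an assumption in \cite{AHVW16}. We do not use the Strong Exponential Time Hypothesis, which the recently announced algorithms for $k$-SAT refute. Those algorithms are not known to give time $2^{(1-\delta)\nu}$ even for CNF formulas of unbounded width; see \cite{KPSXZ26}. A deterministic algorithm of this speed for formulas would imply that $\mathsf{NEXP}$ has no polynomial-size formulas \cite{W14}.

For $2\rho\le\mu<1$, a combinatorial algorithm with exponent below $\lceil(1-\mu)/\rho\rceil-1$ gives truly subcubic combinatorial triangle detection (Theorem~\ref{thm:dense}). By \cite{VW18} this would refute the combinatorial Boolean matrix multiplication (BMM) conjecture. The best bound we know for that problem is $\nu^3/2^{\Omega(\sqrt{\log\nu})}$ \cite{CLW26}. As usual, ``combinatorial'' is an informal term that excludes fast matrix multiplication and its relatives. Our algorithm and our reductions use no such tools.

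These two theorems take $\eps$ to be a small negative power of $n$. Theorem~\ref{thm:const} gives versions for fixed $\eps$ and combinatorial algorithms. We do not determine the exact exponent for $\mu>0$: an additive gap of $\log(\kappa/\rho)+O(1)$ remains, and Theorem~\ref{thm:dense} covers neither algebraic algorithms nor the range $0<\mu<2\rho$.

\subsection{Overview of Techniques}

The algorithm keeps the superclustering and interconnection phases of \cite{EP04,EN16}, in the scale-free form of \cite{TZ06,HP19,EN19}. In \cite{EN16} every phase explores the whole graph, so it can afford to shrink the set of centers only by a factor $n^\rho$. However, a phase that aims at $n/M$ centers needs only the $O(M)$ lightest edges at each vertex. Early phases can therefore shrink much faster, and the slow rate is needed only after about $n^{1-\mu}$ centers remain. Truncated adjacency lists are a familiar device in all-pairs approximation \cite{DHZ00,CZ01}. The stretch analysis follows \cite{HP19,EN19}.

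The lower bounds take more work. We build a layered graph in which a solution of the given problem creates a long shortest path. A walk that stays nearly shortest has to verify a solution many times along the way. The graph is too small for a vertex to store a whole candidate solution. So part of the candidate is guessed afresh at every step, and convexity forces the guesses to agree. We then show that a hopset with too few hops gives the answer away. Either some long edge has a weight that is impossible when there is no solution, or some short edge points to a small set of candidates that contains one.

The use of convex sets \cite{B46}, of alternating products \cite{H03}, and of nested layered graphs with geometrically growing weights \cite{ABP18} comes from existential lower bounds. Our lowest $r$ levels play the role of the graphs of \cite{ABP18}. The new parts are the upper levels, each of which costs only a factor of about $n^\rho$ in size, and the procedure that reads a solution off an arbitrary hopset. The closest computational lower bounds that we know concern dynamic emulators \cite{BHGVW21} and certified exact hopsets \cite{HRZ26}.

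\section{Preliminaries}

Logarithms are base $2$, and $[q]=\{1,\dots,q\}$. Graphs need not be connected. Among parallel edges we keep the lightest, and $d_G(v,\emptyset)=\infty$. Throughout, $\kappa\ge2$, $0<\rho\le1/2$ and $0\le\mu\le1$.

\begin{claim}\label{cl:seq}
Inequality \eqref{eq:ell} holds, and $x_{i+1}>x_i+\rho$ implies $i\le\log(\kappa/\rho)+2$. Moreover, $\ell(\kappa,\rho,\mu)\le\ell(\kappa,\rho,0)$, and for $\mu=0$ we have $x_i=\sum_{j<i}\min\{2^j/\kappa,\rho\}$.
\end{claim}
\begin{proof}
Put $\tau=\mu+\rho$. Then $x_{i+1}-x_i$ is the minimum of $x_i+1/\kappa$, which increases with $i$, and $\max\{\rho,(\tau-x_i)/2\}$, which does not. So the indices fall into three consecutive ranges, some possibly empty.

In the first, the increment is $x_i+1/\kappa=2^i/\kappa<1$, so this range has at most $\log\kappa+1$ indices. In the second, $\tau-x_i$ exceeds $2\rho$ and is halved each time, so it has at most $\log(\tau/\rho)\le\log(1/\rho)+1$ indices. In the third, $x_i\ge\mu-\rho$ and the increment is $\rho$, so at most $(1-\mu)/\rho+1$ of its indices are below $\ell$. This proves the first sentence. The right side of \eqref{eq:rec} is nondecreasing in $x_i$ and in $\mu$, and the formula for $\mu=0$ follows by induction.
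\end{proof}

In particular, if $\rho\ge1/\kappa$ and $r=\lfloor\log(\kappa\rho)\rfloor+1$, then
\[
\ell(\kappa,\rho,0)=r-1+\Big\lceil\frac{\kappa+1-2^r}{\kappa\rho}\Big\rceil .
\]
As $2^r>\kappa\rho$, this is at most the index $\lfloor\log(\kappa\rho)\rfloor+\lceil\frac{\kappa+1}{\kappa\rho}\rceil-1$ of the last phase in \cite{EN16}.

We use two standard subroutines.

\paragraph{Nearest sources.} Given a graph with $m$ edges, a vertex set $A$ and an integer $s$, one can list for every vertex its $s$ nearest members of $A$, with their distances, in time $O(s(m+n)\log n)$; cf.\ \cite{RTZ05}. Ties are broken by identifier, and the list is shorter if fewer members are reachable. To do so, run Dijkstra's algorithm on pairs (vertex, source), and let each vertex accept and forward only its first $s$ sources. This is correct because a source in the list of $v$ is also in the list of every vertex on a shortest path from it to $v$.

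\paragraph{Packing.} Suppose each vertex $v$ of a set $Z$ has a set $F(v)\subseteq U$ of exactly $s$ vertices, all within distance $\rad(v)$ of $v$. Scan $Z$ by increasing $\rad(v)$, and select $v$ if $F(v)$ is disjoint from the sets of the vertices already selected. At most $|U|/s$ vertices are selected, and every $v\in Z$ is within distance $2\rad(v)$ of one of them.

\section{Hopsets}

\subsection{A Deterministic Construction}

Assume $|E|\le n^{1+\mu}$ and $\kappa,1/\rho\le\log n$. Set
\[
M_i=2^in^{x_i},\qquad \deg_i=M_{i+1}/M_i=2n^{x_{i+1}-x_i}.
\]
Sort the edges at every vertex by weight, and start with $A_0=V$ and $H=\emptyset$. Phase $i$, for $i=0,\dots,\ell$, receives a set $A_i$ of \emph{centers} and has three steps.

\paragraph{Truncation.} Let $G_i$ consist of the $\lceil2M_{i+1}\rceil$ lightest edges at each vertex, or all of its edges if it has fewer.

\paragraph{Interconnection.} For each $c\in A_i$, list its $\lceil2\deg_i\rceil$ nearest members of $A_i$ in $G_i$. Add to $H$ an edge from $c$ to each of them, weighted by the distance in $G_i$.

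\paragraph{Superclustering.} Run the packing subroutine twice. In the first run, $Z$ is the set of vertices of degree at least $\lceil2M_{i+1}\rceil$, and $U=V$. The set $F(v)$ consists of the other endpoints of the $\lceil2M_{i+1}\rceil$ lightest edges at $v$, and $\rad(v)$ is the largest of their weights. In the second run, $Z$ is the set of centers whose lists are full, and $U=A_i$. The set $F(c)$ is the list of $c$, and $\rad(c)$ is the largest distance recorded in it. Let $A_{i+1}$ be the set of vertices selected in either run. Using one Dijkstra exploration of $G$ from $A_{i+1}$, join each $c\in A_i$ to its nearest vertex of $A_{i+1}$, if one is reachable, by an edge of weight $d_G(c,A_{i+1})$.

\begin{claim}\label{cl:size}
We have $|A_i|\le n/M_i$ for all $i$, and so $A_{\ell+1}=\emptyset$. Also $|H|\le12n^{1+1/\kappa}$.
\end{claim}
\begin{proof}
By induction, $|A_{i+1}|\le n/(2M_{i+1})+|A_i|/(2\deg_i)\le n/M_{i+1}$. Since $x_{\ell+1}\ge1$, we have $M_{\ell+1}>n$. The number of edges added in phase $i$ is at most
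\[
|A_i|(2\deg_i+2)\le3n\deg_i/M_i=6\cdot2^{-i}n^{1+x_{i+1}-2x_i}\le6\cdot2^{-i}n^{1+1/\kappa}.\qedhere
\]
\end{proof}

\begin{claim}\label{cl:time}
The running time is $O((\kappa/\rho)\,n^{1+\mu+\rho}\log n)$.
\end{claim}
\begin{proof}
Phase $i$ takes time $O\big((\deg_i\cdot\min\{n^{1+\mu},nM_{i+1}\}+n^{1+\mu})\log n\big)$. If $x_{i+1}\le x_i+\rho$, this is $O(n^{1+\mu+\rho}\log n)$. Otherwise \eqref{eq:rec} gives $2x_{i+1}-x_i\le\mu+\rho$, and so $\deg_i\cdot nM_{i+1}\le2^{i+2}n^{1+\mu+\rho}$. By Claim~\ref{cl:seq}, the factors $2^i$ of these phases sum to $O(\kappa/\rho)$, and the number of phases is also $O(\kappa/\rho)$.
\end{proof}

The next lemma shows that nothing is lost by truncation.

\begin{lemma}\label{lm:dich}
Let $c,c'\in A_i$ be distinct and connected in $G$. Then either $H$ has an edge $(c,c')$ of weight $d_G(c,c')$, or $d_G(c,A_{i+1})\le2d_G(c,c')$.
\end{lemma}
\begin{proof}
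Take a shortest path from $c$ to $c'$ in $G$. Suppose one of its edges $(v,v')$, with $v$ nearer to $c$, is missing from $G_i$. Then $v$ takes part in the first packing, with $\rad(v)\le\omega(v,v')$. Hence $d_G(c,A_{i+1})\le d_G(c,v)+2\omega(v,v')\le2d_G(c,c')$.

Otherwise $d_{G_i}(c,c')=d_G(c,c')$. If $c'$ is in the list of $c$, the first alternative holds. If not, $c$ takes part in the second packing with $\rad(c)\le d_G(c,c')$, and the second alternative holds.
\end{proof}

\subsection{Stretch and Hopbound}

Fix $0<\eps\le1$. Let $t=\lceil16\ell/\eps\rceil$ and $h_i=2(t+1)^i-1$, so that $h_0=1$ and $h_i=(t+1)h_{i-1}+t$.

\begin{lemma}\label{lm:stretch}
Let $0\le i\le\ell$ and $d_G(u,v)\le\delta<\infty$. At least one of the following holds:
\[
\text{(a) } d^{(h_i)}_{G\cup H}(u,v)\le d_G(u,v)+16i\delta/t,
\qquad
\text{(b) } d^{(h_i)}_{G\cup H}(u,A_{i+1})\le4\delta .
\]
\end{lemma}
\begin{proof}
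We may assume $u\ne v$. The case $i=0$ is Lemma~\ref{lm:dich}, since $A_0=V$.

For $i\ge1$, put $\delta'=\delta/t$. Cut a shortest $u$-$v$ path greedily into maximal segments of length at most $\delta'$, joined by single edges. A segment may be a single vertex. A segment together with the next edge has length more than $\delta'$, so there are at most $t$ segments. Call a segment \emph{successful} if its endpoints satisfy (a) with parameters $i-1$ and $\delta'$. The errors of the successful segments add up to at most $16(i-1)\delta'$. If all segments are successful, (a) follows.

Otherwise let $u'$ be the first vertex of the first unsuccessful segment, and $v'$ the last vertex of the last one. Condition (a) is symmetric. So, by induction, $u'$ and $v'$ reach centers $c,c'\in A_i$ by paths with at most $h_{i-1}$ edges and length at most $4\delta'$. Thus $d_G(c,c')\le d_G(u',v')+8\delta'$.

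Suppose $c=c'$, or the first alternative of Lemma~\ref{lm:dich} holds. Go from $u$ to $u'$ through successful segments, then to $c$, $c'$ and $v'$, and then through successful segments to $v$. This takes at most $(t+1)h_{i-1}+t$ edges, and the error is at most $16(i-1)\delta'+16\delta'$. So (a) holds.

In the remaining case, go from $u$ to $c$ in the same way, and then take the edge from $c$ to $A_{i+1}$. This takes at most $h_i$ edges, and the length is at most
\[
d_G(u,u')+16(i-1)\delta'+4\delta'+2\big(d_G(u',v')+8\delta'\big)\le2\delta+(16i+4)\delta/t\le4\delta .
\]
So (b) holds.
\end{proof}

Apply the lemma with $i=\ell$ and $\delta=d_G(u,v)$. Since $A_{\ell+1}=\emptyset$, alternative (a) holds, and its error is at most $\eps\delta$. Together with Claims~\ref{cl:seq}, \ref{cl:size} and~\ref{cl:time}, this proves our upper bound.

\begin{theorem}\label{thm:upper}
Let $0\le\mu\le1$, $2\le\kappa\le\log n$ and $1/\log n\le\rho\le1/2$. Given a weighted undirected graph with $n$ vertices and at most $n^{1+\mu}$ edges, one can compute deterministically, in time $O((\kappa/\rho)\,n^{1+\mu+\rho}\log n)$, a set of at most $12n^{1+1/\kappa}$ edges that is a $(\beta,\eps)$-hopset for every $0<\eps\le1$, with
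\[
\beta\le2\Big(\frac{16\ell}{\eps}+2\Big)^{\ell},\qquad
\ell=\ell(\kappa,\rho,\mu)\le\frac{1-\mu}{\rho}+\log\frac\kappa\rho+3 .
\]
\end{theorem}

Taking $\mu=1$ and $\kappa=1/\rho=\log n$ gives the following.

\begin{corollary}
A hopset with $O(n)$ edges and hopbound $O(\eps^{-1}\log\log n)^{2\log\log n+3}$ can be computed deterministically in time $O(n^2\log^3n)$.
\end{corollary}

\section{Lower Bounds}

From now on $\kappa,\rho,\mu$ are constants. A \emph{$(\kappa,\rho,\mu)$-algorithm} receives $\eps$ and an $n$-vertex graph with at most $n^{1+\mu}$ edges. It runs in time $n^{1+\mu+\rho+o(1)}\eps^{-O(1)}$, and with probability at least $2/3$ returns a $(\beta,\eps)$-hopset with at most $n^{1+1/\kappa+o(1)}\eps^{-O(1)}$ edges. It has \emph{exponent} $\lambda$ if $\beta\le n^{o(1)}\eps^{-\lambda}$. Theorem~\ref{thm:upper} achieves exponent $\ell(\kappa,\rho,\mu)$. We do not assume that the weights of hopset edges are exact distances, or that the algorithm reports paths.

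\subsection{A Single Track}

\paragraph{Parameters.} Fix integers $k>r\ge1$ and positive integer \emph{widths} $b_0,\dots,b_k$ such that
\[
b_j=2^jb_0\quad(j<r),\qquad b_r=\dots=b_k=b\ge b_{r-1}.
\]
Let $B=\sum_{j<k}b_j$. One more constant, an integer $a\ge3$, will be chosen last. The integer $N$ tends to infinity, and \emph{a term $O(1)$ in an exponent of $N$ never depends on $a$}.

Put $D=a+2$ and $q=\lceil(DN)^{1/a}\rceil$. Let $L\ge2$ be even and $R\ge2$, and suppose that $K=(R+2)L+1$ satisfies
\begin{equation}\label{eq:K}
K^D\le q .
\end{equation}
The vectors of $[q]^D$ have at most $Dq^2$ different Euclidean norms. So we can find, in time $N^{O(1)}$, a set $S\subseteq[q]^D$ of $N$ vectors of equal norm. Call them \emph{words}. By strict convexity, if an average of words is a word, then all of them equal that word. The same follows for tuples of words.

For $\sigma\in S^{b_j}$ with $j\ge1$, let $\sigma^-$ denote its first $b_{j-1}$ words. If $j<r$, let $\sigma^+$ denote the remaining $b_{j-1}$ words. Note that $\sigma^-=\sigma$ for $j>r$.

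\paragraph{The program.} We describe a nondeterministic program with registers $z_0,\dots,z_{k-1}$. Register $z_j$ has $b_j$ cells, each holding a vector of $[Kq]^D$. By \eqref{eq:K}, a cell has at most $q^{D+1}=O(N^{1+3/a})$ possible values.

Every \emph{step of level $j$} chooses a \emph{label} $\sigma\in S^{b_j}$ and adds it to $z_j$. The procedure $\mathrm{Run}(0)$ performs $L$ steps of level $0$. For $j\ge1$, the procedure $\mathrm{Run}(j)$ repeats the following $L$ times.
\begin{enumerate}
\item An \emph{opening} step of level $j$. If its label is $\sigma$, it also creates $z_{j-1}$ with value $\sigma^-$.
\item A call to $\mathrm{Run}(j-1)$.
\item If $j=r$, a further $R$ steps of level $r$. They form the \emph{test} of the call just made.
\item A \emph{closing} step of level $j$, which also deletes $z_{j-1}$. Its label $\sigma$ must satisfy $z_{j-1}=\sigma^-+T_{j-1}\theta$ for some $\theta\in S^{b_{j-1}}$. If $j<r$, we require $\theta=\sigma^+$.
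\end{enumerate}
Here $T_j$ is the number of steps of level $j$ in one call of $\mathrm{Run}(j)$, so $T_j\le(R+2)L$. These are the call's \emph{own} steps, and $j$ is the \emph{level} of the call. The program starts with only $z_{k-1}$ present, holding any value, and calls $\mathrm{Run}(k-1)$. There are $L^{k-1-j}$ calls of level $j$, and $L^{k-r}$ tests.

\paragraph{The graph.} The \emph{track} $\Gamma$ is the undirected configuration graph of this program. Layer $p$ consists of all possible contents of the registers present after $p$ steps. Each legal execution of a step gives an edge, of weight $L^j$ if the step has level $j$. The endpoints of an edge determine its label. The size of $\Gamma$ is $N^{O(1)}$, and the total weight of all steps is
\[
W=\sum_{j<k}L^{k-1-j}\,T_j\,L^j\le k(R+2)L^k .
\]
The \emph{height} $\hgt(v)$ of a vertex is the total weight of the steps before its layer. The \emph{loss} of a walk is the total weight of its backward edge traversals. A walk from $u$ to $v$ has length $\hgt(v)-\hgt(u)$ plus twice its loss.

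\paragraph{Honest runs.} A \emph{key} is a tuple $y=(\theta_{r-1},\dots,\theta_k)$ with $\theta_j\in S^{b_j}$. Let $\cK$ be the set of keys. Extend a key downwards by $\theta_{j-1}=\theta_j^+$ for $1\le j<r$. The \emph{honest run} of $y$ starts from $z_{k-1}=\theta_k$ and uses the label $\theta_j$ in every step of level $j$. It is a legal execution, and every register present on it satisfies
\begin{equation}\label{eq:honest}
z_j=\theta_{j+1}^-+t_j\theta_j .
\end{equation}
Here $t_j$ counts the own steps performed so far by the latest call of level $j$, and depends only on the layer.

\begin{claim}\label{cl:decode}
(i) A key is determined by $\theta_r$ together with the vertex of its honest run in any one layer of a test. In particular, an edge of a test lies on at most one honest run.

(ii) An edge of level $0$ lies on at most $N^{b-b_{r-1}}$ honest runs.
\end{claim}
\begin{proof}
In a test the registers $z_{r-1},\dots,z_{k-1}$ are present, and $t_{r-1}=T_{r-1}>0$. Given $\theta_r$, equation \eqref{eq:honest} yields $\theta_{r-1}$, and then $\theta_{r+1},\dots,\theta_k$ in turn. This proves (i).

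At an edge of level $0$ all registers are present, and the label is $\theta_0$. For $j=0,\dots,r-1$ in turn, \eqref{eq:honest} yields $\theta_{j+1}^-$, while $\theta_{j+1}^+=\theta_j$ if $j+1<r$. So $\theta_{r-1}$ and $\theta_r^-$ are determined. Each of the $N^{b-b_{r-1}}$ completions of $\theta_r$ determines the rest.
\end{proof}

Since $|\cK|=N^{O(1)}$, these keys can be found by exhaustive search in time $N^{O(1)}$.

Consider a walk in $\Gamma$. A \emph{pass} is a sequence of $R$ consecutive edges of the walk that goes forward through a test. It is \emph{false} if it is not part of an honest run. A call is \emph{spoiled} if the walk traverses one of its own steps backward. It is \emph{clean} if neither it nor any call containing it is spoiled.

\begin{lemma}\label{lm:rigid}
Let $P$ be a walk of loss at most $\Lambda$ from the first vertex to the last vertex of some honest run.
\begin{enumerate}
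\item[(i)] At most $\Lambda/L^j$ calls of level $j$ are not clean.
\item[(ii)] $P$ uses a single label on all own steps of a clean call.
\item[(iii)] Every clean call $I$ of level $r-1$ has a key $y$ with the following property. All vertices of $P$ in the layers of the test of $I$, or of a clean call of level $0$ within $I$, lie on the honest run of $y$. The entry $\theta_r$ of $y$ is the label of the parent call of $I$.
\item[(iv)] $P$ has at most $2\Lambda/L^{r-1}$ false passes.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) A spoiled call of level $j'\ge j$ accounts for loss at least $L^{j'}$, and contains $L^{j'-j}$ calls of level $j$.

(ii) A step that is never traversed backward is traversed exactly once. We use downward induction on the level. If the top call is clean, its labels sum to the difference between the final and initial values of $z_{k-1}$. This is $T_{k-1}$ times a tuple of words, so the labels are equal by convexity.

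Now take a clean call of level $j<k-1$. Its parent is clean, with label $\theta_{j+1}$, say. The opening and closing steps around the call are traversed once each, both with this label. Between them, only the call's own steps change $z_j$. So at the closing step $z_j$ equals $\theta_{j+1}^-$ plus the sum of the call's labels. The closing condition says that this sum is $T_j\theta$ for a tuple $\theta$ of words. Hence all these labels equal $\theta$, and $\theta=\theta_{j+1}^+$ if $j+1<r$.

(iii) Let $y$ consist of the labels of $I$ and of its ancestors, followed by the initial value of $z_{k-1}$. The argument for (ii) shows that the register of a clean call satisfies \eqref{eq:honest} at every vertex of $P$ where it is present. In the layers in question, every register present belongs to a clean call, whose label is the one prescribed by $y$.

(iv) By (iii), false passes occur only in tests of calls that are not clean. By (i) there are at most $\Lambda/L^{r-1}$ such tests. Between two passes through the same test, $P$ traverses its first step backward, which costs $L^r$. So there are at most $\Lambda/L^r$ repeated passes in total.
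\end{proof}

\subsection{Reading a Solution from a Hopset}

Let $\Pi$ be the configuration graph of $a$ copies of the program that take turns. Each step is replaced by $a$ \emph{moves}, and in the $i$th move track $i$ performs the step. A move has the weight of its step. Heights and losses are defined as before, and the total height is $aW$. The size of $\Pi$ is $N^{aB+O(1)}$.

A vertex $u$ of $\Pi$ is a tuple $(u_1,\dots,u_a)$ of vertices of $\Gamma$. A walk in $\Pi$ projects on each track to a walk in $\Gamma$ of no greater loss. The honest run of $\by=(y_1,\dots,y_a)\in\cK^a$ follows the honest run of $y_i$ on track $i$.

Let $G$ be a graph with the same sequence of layers and move weights as $\Pi$, together with a map to $\Pi$ that preserves layers and edges. We write $u_i$ also for the coordinates of the image of a vertex $u$ of $G$. We say that $G$ \emph{encodes} a set $X\subseteq\cK^a$ if:
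\begin{itemize}
\item[(E1)] For every $\by\in X$, the honest run of $\by$ is the image of a path in $G$.
\item[(E2)] If the part of the honest run of $\by$ in some test is the image of a path in $G$, then $\by\in X$.
\end{itemize}
A \emph{box} is a set $Y_1\times\dots\times Y_a\subseteq\cK^a$ with $|Y_i|\le N^{b-b_{r-1}}$ for all $i$. It is represented by its factors. Put
\[
\eps_0=\frac1{11a^2k(R+2)L}.
\]

\begin{lemma}\label{lm:read}
Suppose $G$ encodes $X$, and $H$ is a $(\beta,\eps_0)$-hopset of $G$. There is a procedure that runs in time $(|H|+|E(G)|)N^{O(1)}$, and either accepts or outputs a list of boxes, such that:
\begin{enumerate}
\item[(i)] If it accepts, then $X\ne\emptyset$.
\item[(ii)] If $X\neq\emptyset$ and $\beta<L^{k-r}/2$, then it accepts.
\item[(iii)] If $X\ne\emptyset$ and $\beta<L^k/2$, then it accepts or one of the boxes meets $X$.
\end{enumerate}
\end{lemma}
\begin{proof}
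\emph{The procedure.} Let $\gamma=1/(22a)$ and $\Lambda=\gamma L^{k-1}$, so that $\eps_0aW/2\le\Lambda$. A \emph{hop} is an edge $e=(u,v)$ of $G\cup H$ with a direction. Its \emph{budget} is
\[
\bud(e)=\big(\omega(e)-\hgt(v)+\hgt(u)\big)/2 .
\]
A shortest path from $u$ to $v$ in $G$ has loss at most $\bud(e)$. In particular, budgets are nonnegative. Discard the hops whose budget exceeds $\Lambda$. The hop $e$ \emph{spans} a test, or a step, if $u$ lies in or before its first layer and $v$ lies in or after its last layer.

For every remaining hop $e$ and every track $i$, compute a walk $P'_i(e)$ from $u_i$ to $v_i$ in $\Gamma$ that has loss at most $\bud(e)$ and as many false passes as possible. Let $f_i(e)$ be their number. This takes time $N^{O(1)}$ by dynamic programming. A state consists of the current vertex and the loss so far. If a pass is in progress, the state also holds the key whose honest run it has followed so far, or a mark that there is none. The state graph is acyclic, because height plus twice the loss always increases.

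The procedure accepts if some hop $e$ spans more than
\begin{equation}\label{eq:accept}
\bud(e)/L^r+\sum_{i=1}^af_i(e)
\end{equation}
tests. Otherwise it outputs one box for every hop $e$ and every step of level $0$ that $e$ spans. The factor $Y_i$ of this box is the set of keys whose honest runs contain the first edge by which $P'_i(e)$ traverses that step. Claim~\ref{cl:decode}(ii) bounds $|Y_i|$, and there are $L^k=N^{O(1)}$ steps of level $0$.

\emph{Proof of (i).} Let $e=(u,v)$ cause acceptance, and take a shortest $u$-$v$ path in $G$. It makes a backward move in at most $\bud(e)/L^r$ tests. It goes straight through every other spanned test, which gives a pass on each track. On track $i$, at most $f_i(e)$ of these passes are false. So in some test none of the $a$ passes is false, and (E2) gives $X\ne\emptyset$.

\emph{Proof of (ii).} Suppose $X\ne\emptyset$ and the procedure does not accept. By (E1), some path of length $aW$ in $G$ maps to an honest run. Its endpoints are joined in $G\cup H$ by a path $Q$ with at most $\beta$ hops and length at most $(1+\eps_0)aW$. The budgets of these hops sum to at most $\Lambda$, so none was discarded.

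Let $P$ be the walk in $G$ obtained by replacing each hop of $Q$ by a shortest path, and let $P_i$ be its projection on track $i$. Let $P'_i$ be the concatenation of the walks $P'_i(e)$ along $Q$. Lemma~\ref{lm:rigid} applies to all $2a$ walks $P_i$ and $P'_i$. For every vertex $u$ of $Q$, both $P_i$ and $P'_i$ visit $u_i$.

Sum \eqref{eq:accept} over the hops of $Q$, and apply Lemma~\ref{lm:rigid}(iv) to each $P'_i$. The number of tests spanned by hops of $Q$ is at most
\[
\Lambda/L^r+2a\Lambda/L^{r-1}\le3a\gamma L^{k-r}.
\]
Every other test has a vertex of $Q$ in one of its interior layers. Hence $\beta\ge(1-3a\gamma)L^{k-r}\ge L^{k-r}/2$, which proves (ii).

\emph{Proof of (iii).} Keep the assumptions and notation of the proof of (ii). A call of level $r-1$ is \emph{good} if it is clean for all $2a$ walks and its test contains a vertex of $Q$. By Lemma~\ref{lm:rigid}(i) and the bound above, the fraction of calls that are not good is at most $2a\gamma+3a\gamma$. Since $L$ is even, we can split the calls of level $r-1$ into pairs with a common parent. A call is \emph{safe} if both calls in its pair are good. The fraction that are not safe is at most $10a\gamma$.

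Let $I$ be safe. Let $y_i$ and $y'_i$ be its keys with respect to $P_i$ and $P'_i$, and let $\by=(y_1,\dots,y_a)$. The walk $P$ goes straight through the test of $I$, and its image there lies on the honest run of $\by$. So $\by\in X$ by (E2).

We claim that $y'_i=y_i$. Take vertices $u$ and $v$ of $Q$ in the tests of $I$ and of its partner. By \eqref{eq:honest}, the values of $z_r$ at $u_i$ and $v_i$ differ by a nonzero multiple of the label of the parent call, and the multiplier depends only on the two layers. This holds for both $P_i$ and $P'_i$, so the two keys have the same entry $\theta_r$. Their honest runs both contain $u_i$, and Claim~\ref{cl:decode}(i) gives $y'_i=y_i$.

Finally, consider the calls of level $0$ that lie within a safe call and are clean for all of $P'_1,\dots,P'_a$. They form a fraction at least $1-11a\gamma=1/2$ of all calls of level $0$, so they contain at least $L^k/2$ steps. If $\beta<L^k/2$, one of these steps has no vertex of $Q$ in its interior layers, and is therefore spanned by a hop $e$ of $Q$. Let $\by\in X$ be the tuple of keys of the safe call containing it. By Lemma~\ref{lm:rigid}(iii), $P'_i(e)$ traverses this step along the honest run of $y'_i=y_i$, for every $i$. So the box of $e$ and this step contains $\by$.
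\end{proof}

\subsection{Sparse Graphs}\label{sec:sparse}

\begin{theorem}\label{thm:sparse}
Let $1/\kappa\le\rho\le1/3$. Suppose some $(\kappa,\rho,0)$-algorithm has exponent $\lambda<\ell(\kappa,\rho,0)$. Then there is $\delta>0$ such that satisfiability of formulas with $\nu$ variables, of any fixed polynomial size, can be decided with bounded error in time $O(2^{(1-\delta)\nu})$. If the hopset algorithm is deterministic, so is the satisfiability algorithm.
\end{theorem}
\begin{proof}
\emph{Parameters.} Let $k=\ell(\kappa,\rho,0)$ and $r=\lfloor\log(\kappa\rho)\rfloor+1$. By Claim~\ref{cl:seq}, $x_{r+1}=(2^r-1)/\kappa+\rho<3\rho\le1$, so $k>r$. Take $b=\lceil\kappa\rho b_0\rceil\ge2^{r-1}b_0$. Then $b_j\le\kappa b_0\min\{2^j/\kappa,\rho\}+1$ for all $j$, and so $B\le\kappa b_0x_k+k$. Since $x_k<1$, we can fix $b_0$ so large that $B<\kappa b_0$. Then
\[
\eta=\min\{b-\rho B,\ b_0-B/\kappa\}>0 .
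\]
Let $w=\sum_{j<r-1}b_j=b_{r-1}-b_0$. This is the number of cells of a track that are absent during a test. A key has $B+b-w$ words, so $|\cK\times S^w|=N^{B+b}$.

Given a formula $\varphi$, let $N=2^{\lceil\nu/(a(B+b))\rceil}$. After adding dummy variables, split the variables into $a$ blocks, and identify the assignments to a block with the pairs $(y_i,\xi_i)\in\cK\times S^w$. Let $X$ be the set of $\by\in\cK^a$ such that $(\by,\xi)$ satisfies $\varphi$ for some $\xi=(\xi_1,\dots,\xi_a)$.

By the theorems of Spira \cite{S71} and Barrington \cite{B89}, $\varphi$ can be converted in polynomial time into an equivalent branching program with five states and $R=\nu^{O(1)}$ instructions, each of which reads one prescribed variable. Let $L$ be the largest even integer not exceeding $q^{1/(2D)}$. Then $L$ is polynomially related to $N$, and $R=L^{o(1)}$. So \eqref{eq:K} holds for large $\nu$, and $1/\eps_0=L^{1+o(1)}$.

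\emph{The graph.} Give the $a$ tracks a common scratch register, present only inside tests. The first move of a test guesses $\xi$, and the scratch register holds $\xi$ and the state of the branching program. The $p$th instruction is executed during the $p$th step of the test, in the move of the track $i$ whose block contains its variable. The value of the variable is available in that move: $\xi_i$ is stored, and the edge taken by track $i$ determines $y_i$, by Claim~\ref{cl:decode}(i). Test edges that lie on no honest run are forbidden. The last move of the test requires that the branching program accept, and deletes the scratch register.

The configuration graph $G$ of this system encodes $X$, under the map that forgets the scratch register. The $aw$ words of $\xi$ take the place of the $aw$ absent cells. So $G$ has size $N^{aB+O(1)}$, and can be built in time $N^{aB+O(1)}$. Add isolated vertices until the number $n=N^{aB+O(1)}$ of vertices is at least the number of edges.

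\emph{The algorithm.} Run the hopset algorithm with $\eps=\eps_0$. This takes time $N^{a(B+\rho B)+O(1)}$. If it succeeds, then $|H|\le N^{a(B+B/\kappa)+O(1)}$ and $\beta\le L^{\lambda+o(1)}<L^k/2$. Apply Lemma~\ref{lm:read}. If the procedure accepts, answer yes. Otherwise evaluate $\varphi(\by,\xi)$ for every $\by$ in every box and every $\xi$, and answer yes if one of these assignments is satisfying. The answer is correct by parts (i) and (iii) of the lemma.

A box requires at most $N^{a(b-b_{r-1})+aw}=N^{a(b-b_0)}$ evaluations. So the total time is
\[
N^{a(B+\rho B)+O(1)}+N^{a(B+B/\kappa+b-b_0)+O(1)}\le N^{a(B+b)-a\eta+O(1)},
\]
and we stop any run that takes longer. Choose $a$ so large that this is at most $N^{a(B+b)-1}$. The theorem follows with $\delta=1/(a(B+b))$.
\end{proof}

\subsection{Dense Graphs}

The next proof does not use the bound on the size of the hopset.

\begin{theorem}\label{thm:dense}
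Let $2\rho\le\mu<1$ and $\ell'=\lceil(1-\mu)/\rho\rceil-1\ge1$. Suppose some $(\kappa,\rho,\mu)$-algorithm has exponent $\lambda<\ell'$. Then a combinatorial reduction to this algorithm detects triangles in $\nu$-vertex graphs in total time $O(\nu^{3-\delta})$, for some $\delta>0$.
\end{theorem}
\begin{proof}
Take $r=1$, $b_0=1$ and $k=\ell'+1$, so that $B=\ell'b+1$ and $|\cK|=N^{B+b}$. Since $\ell'\rho<1-\mu$, we can fix $b$ so large that $\eta=b-\rho B/(1-\mu)>0$. Let $R=3$, and choose $L$ as in Section~\ref{sec:sparse}.

First consider a tripartite graph with parts $\cK^a$, $U$ and $U'$, where $|U|=|U'|=\Delta\ge N^{ab}$. Let $X$ be the set of vertices of $\cK^a$ that lie in a triangle. We again add a scratch register to the tests, and use Claim~\ref{cl:decode}(i) to turn $a$ labels and the current vertex into an element of $\cK^a$.
\begin{itemize}
\item In the first step, store the $a$ labels used.
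\item In the first move of the second step, decode them to $\by\in\cK^a$, and replace them by a neighbor $u\in U$ of $\by$. In the second move, replace $u$ by a neighbor $u'\in U'$. In the third move, replace $u'$ by $a$ labels that decode to a neighbor of $u'$.
\item In the third step, require the labels used to equal the stored ones.
\end{itemize}
Along the honest run of $\by$, both decodings must give $\by$. So the test can be completed exactly when $\by\in X$, and the configuration graph $G$ encodes $X$.

For some $c=O(1)$, the graph $G$ has at most $N^{aB+c}\Delta$ vertices, and both its number of edges and its construction time are at most $N^{aB+c}\Delta^2$. Set
\[
\Delta=\big\lceil N^{(aB+c)\mu/(1-\mu)}\big\rceil,\qquad n=\lceil\Delta^{1/\mu}\rceil .
\]
The requirement $\Delta\ge N^{ab}$ holds because $\mu\ell'\ge2\rho\ell'\ge\rho(\ell'+1)\ge1-\mu$. We have $n^\mu\ge\Delta$ and $n^{1-\mu}\ge N^{aB+c}$. So, after adding isolated vertices, $G$ has $n$ vertices and at most $n^{1+\mu}$ edges.

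Run the hopset algorithm with $\eps=\eps_0$. Its hopbound is at most $L^{\lambda+o(1)}<L^{k-r}/2$. By parts (i) and (ii) of Lemma~\ref{lm:read}, we learn whether there is a triangle in time
\[
n^{1+\mu+\rho}N^{O(1)}=\Delta^2N^{aB+a\rho B/(1-\mu)+O(1)}=\Delta^2N^{a(B+b)-a\eta+O(1)} .
\]
For large $a$ this is at most $|\cK^a|\,|U|\,|U'|/N$.

Given a graph on $\nu$ vertices, choose $N=\nu^{\Theta(1)}$ so that the three part sizes are at most $\nu$. Cut three copies of the vertex set into blocks of these sizes, and solve each triple of blocks, taking the majority of $O(\log\nu)$ runs. The total time is $O(\nu^3\log\nu/N)$.
\end{proof}

\subsection{Constant Hopbound}

When a test has constantly many steps, $L$ may be a constant too. This gives lower bounds for fixed $\eps$, where the hopbound of Theorem~\ref{thm:upper} is independent of $n$.

\begin{theorem}\label{thm:const}
There is $c_0=c_0(\kappa,\rho,\mu)>0$ such that the following holds for every fixed $0<\eps\le1$.
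\begin{enumerate}
\item[(i)] Let $1/\kappa\le\rho\le1/3$. A combinatorial $(\kappa,\rho,0)$-algorithm with hopbound at most $c_0\eps^{-\ell(\kappa,\rho,0)}$ for this $\eps$ yields, for some $a$ and $\delta>0$, a combinatorial algorithm that detects $a$-cliques in $\nu$-vertex graphs in time $O(\nu^{a-\delta})$.
\item[(ii)] Let $\mu,\rho,\ell'$ be as in Theorem~\ref{thm:dense}. A combinatorial $(\kappa,\rho,\mu)$-algorithm with hopbound at most $c_0\eps^{-\ell'}$ for this $\eps$ yields truly subcubic combinatorial triangle detection.
\end{enumerate}
\end{theorem}
\begin{proof}
For (i), modify the proof of Theorem~\ref{thm:sparse} as follows. Take $N=\lceil\nu^{1/(B+b)}\rceil$, and identify the vertices of the input graph, padded with isolated ones, with $\cK\times S^w$. A solution is now a tuple of $a$ pairwise adjacent vertices $(y_i,\xi_i)$. Let $R=a$. A test guesses $\xi$ as before. In its $i$th step it stores $y_i$ when track $i$ moves, and checks adjacency to $(y_j,\xi_j)$ as each track $j>i$ moves. The size of the graph grows by a factor $N^{O(1)}$, so for large $a$ the running time is again at most $N^{a(B+b)-1}=O(\nu^{a-1/(B+b)})$. For (ii), keep the tests of Theorem~\ref{thm:dense}.

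In both cases $a$ and $R$ can be fixed independently of $\eps$, because all factors that depend only on $\eps$ are below $N$ once $N$ is large. Let $C=11a^2k(R+2)$. If $\eps>1/(2C)$, a small enough $c_0$ makes the assumed hopbound less than $1$, which is impossible. Otherwise let $L$ be the largest even integer not exceeding $1/(C\eps)$. Then $\eps\le\eps_0$, $L\ge1/(2C\eps)$, and \eqref{eq:K} holds for large $N$. For $c_0<(2C)^{-k}/2$, the hopbound is below $L^k/2$ in case (i) and below $L^{k-r}/2$ in case (ii). So Lemma~\ref{lm:read} applies as before.
\end{proof}

\end{document}
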